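\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[One compact split limit determines the blow-down]{One compact split limit determines the blow-down of a steady Ricci soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,f)$ be a complete steady gradient Ricci soliton which converges after rescaling, along one sequence of points, to $N\times\RR$, where $N$ is compact and not Ricci-flat. Suppose that, away from a compact set, either $\Ric\ge0$ or $f$ has no local minimum. We prove that $N$ is a shrinking Ricci soliton and that the rescaled level sets of $f$ converge to it. Hence every blow-down at the curvature scale is $N\times\RR$ up to scaling, the curvature decays linearly, and $(M,g)$ is $\kappa$-noncollapsed. We assume no noncollapsing, no curvature bound and no sign of the curvature operator. This improves a theorem of Zhao-Zhu.
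\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $(M^n,g,f)$ $(n\ge3)$ be a complete connected steady gradient Ricci soliton which is not Ricci-flat, scaled so that
\begin{align}\label{soliton}
\Ric=\nabla^2f,\qquad R+|\nabla f|^2=1.
\end{align}
Fix $o\in M$, put $\rho=d(o,\cdot)$ and normalize $f(o)=0$. The flow $\phi_t$ of $-\nabla f$ gives the Ricci flow $g(t)=\phi_t^*g$, whose normal rescaling at a point $p$ is $g_p(t)=R(p)g(R(p)^{-1}t)$. We call a closed manifold $(N^{n-1},h)$ a \emph{compact split limit} of $(M,g)$ if $h$ is not Ricci-flat and there are $p_i\to\infty$ and $r_i>0$ with
\begin{align}\label{split}
(M,r_i^{-2}g;p_i)\longrightarrow(N\times\RR,h+dz^2;p_\infty)
\end{align}
in the smooth Cheeger-Gromov sense. For the normal scale $r_i^{-2}=R(p_i)$, the metric $h$ is automatically not Ricci-flat. Only the time $t=0$ enters (\ref{split}).

Zhao-Zhu \cite{ZZ3} studied such limits for $n\ge4$ under the assumption
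\begin{align}\label{ZZ}
(M,g)\text{ is $\kappa$-noncollapsed, and }\Rm\ge0,\ \Ric>0\text{ outside a compact set}.
\end{align}
They proved that if $(M,g_{p_i}(t);p_i)$ converges to $h(t)+dz^2$ on $N\times\RR$ with $N$ compact, then $h(t)$ is of type I. They deduced that all split limit flows are then compact and that $R$ decays linearly.

In this paper, (\ref{ZZ}) is replaced by \emph{any one} of the following conditions.
\begin{itemize}
\item[(A)] $\Ric\ge0$ outside a compact set.
\item[(B)] $f$ has no local minimum outside a compact set.
\item[(C)] The reduced distances $\lambda_o(p_i,r_i^2)$ (see (\ref{lambda})) of the sequence in (\ref{split}) are bounded.
\end{itemize}
Condition (A) is a part of (\ref{ZZ}). Condition (B) holds whenever $R<1$ outside a compact set, for instance when $R\to0$ at infinity. Condition (C) says that the points and scales are chosen as in Perelman's construction of an asymptotic soliton. A metric $k$ will be called a \emph{normalized shrinker} if $\Ric(k)+\nabla^2\varphi=\frac12k$ for some function $\varphi$. Our main result is

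\begin{theo}\label{main}
Let $(M^n,g,f)$ $(n\ge3)$ be a complete steady gradient Ricci soliton with a compact split limit $(N,h)$. Suppose that one of {\rm(A), (B), (C)} holds. Then:
\begin{itemize}
\item[(1)] A constant multiple $h_*$ of $h$ is a normalized shrinker.
\item[(2)] $f$ is proper and bounded below. There are $\theta>0$ and, for $s\gg1$, diffeomorphisms $\Phi_s:N\to f^{-1}(s)$ such that
\begin{align}\label{rate}
\|s^{-1}\Phi_s^*g-h_*\|_{C^j(h_*)}\le C_j(\log s)^{-\theta},\quad\forall~j\ge0.
\end{align}
\item[(3)] For every sequence $q_i\to\infty$, a subsequence of $(M,g_{q_i}(t);q_i)$, $t\le0$, converges to $(N\times\RR,h'(t)+dz^2)$, where $h'(t)$ is isometric to $(c-t)h_*$ for a constant $c>0$.
\end{itemize}
In particular, all split limit flows from the blow-down are compact and of type I, and they agree up to scaling.
\end{theo}

Noncollapsing and the curvature bound now become conclusions.

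\begin{theo}\label{decay}
Let $(M,g,f)$ be as in Theorem \ref{main}. Then $(M,g)$ is $\kappa$-noncollapsed on all scales for some $\kappa>0$, and $|\Rm|\le C(1+\rho)^{-1}$. Moreover,
\begin{align*}
&\liminf_{x\to\infty}\rho R=\min_NR_{h_*}>0,\qquad\limsup_{x\to\infty}\rho R=\max_NR_{h_*},\\
&\lim_{r\to\infty}r^{-\frac{n+1}2}\Vol\,B(o,r)=\frac2{n+1}\Vol(N,h_*).
\end{align*}
\end{theo}

In general $N$ is not round. In the examples of Dancer-Wang \cite{DW}, which satisfy (A), it is the product of a sphere with arbitrary positive Einstein manifolds. The shrinker can be identified in the following cases, again with no noncollapsing assumption.

\begin{cor}\label{round}
Let $(M^n,g,f)$ be a complete steady gradient Ricci soliton with a compact split limit $(N,h)$. Suppose that $\Rm\ge0$ outside a compact set, or that $n\le4$ and one of {\rm(A), (B), (C)} holds. Then $(N,h)$ is a round quotient $S^{n-1}/\Gamma$, every limit in Theorem \ref{main} {\rm(3)} is the shrinking cylinder over it, and $\rho R\to\frac{n-1}2$. If $\Rm\ge0$ on all of $M$, then $(M,g)$ is the Bryant soliton.
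\end{cor}

The closest earlier results are \cite{ZZ3} and its predecessors \cite{ZZ1,ZZ2}, which assume noncollapsing and nonnegative curvature near infinity. Without a sign condition, Bamler-Chow-Deng-Ma-Zhang \cite{BCDMZ} showed that a $4d$ steady singularity model with tangent flow $(S^3/\Gamma)\times\RR$ at infinity is asymptotically cylindrical. Their proof uses the discreteness of the set of $3d$ shrinkers. Theorem \ref{main} is also an analogue of a theorem of Chan-Ma-Zhang \cite{CMZ} on closed backward limits of compact ancient flows, and of a theorem of Munteanu-Wang \cite{MW2} on round cylindrical ends of shrinkers. The uniqueness of the Bryant soliton among solitons asymptotic to $S^{n-1}\times\RR$ along every sequence is studied by Chan-Lai \cite{CL}. We do not use their work. Under (A), (B) or (C), Theorem \ref{main} reduces their asymptotic condition to a single sequence.

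As in \cite{ZZ3}, the shrinker is produced by Perelman's $\mathcal L$-geodesic theory \cite{P}, written on the fixed soliton metric following Bamler-Chan-Ma-Zhang \cite{BCMZ}. The difficulty is that the compactness theorem for $\kappa$-solutions is not available. Nothing is known about the curvature between two necks in (\ref{split}), and it is not even clear that a limit flow exists. We first show that a curvature bound on a neck of size $r$ propagates inward over a distance comparable to $r^2$ (Proposition \ref{extension}). An elementary inequality then places the $\ell$-centers in this region, and (1) follows. To fill the gaps between the necks, we regard the level sets of $f$ as an approximate Ricci flow, in the spirit of Deng-Zhu \cite{DZ}, and use the \L ojasiewicz inequality of Sun-Wang \cite{SW}. If the level sets moved away from $h_*$, the levels at which they do so would converge to another shrinker with the same entropy, and that inequality would give a contradiction.

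\begin{rem}
The conditions {\rm(A), (B), (C)} are used only in Proposition \ref{exhaust}, to show that the necks surround $o$. The conclusion of Theorem \ref{decay} implies {\rm(B)}. So for a soliton with a compact split limit, {\rm(B)} is necessary and sufficient for the conclusions of the two theorems. We do not know whether it always holds.
\end{rem}

Section 1 collects facts on level sets and the reduced distance. Section 2 locates the necks, and Section 3 contains the curvature estimates. The shrinker is constructed in Section 4, and the convergence of level sets is obtained in Section 5. The results stated above are proved in Section 6.

\section{Preliminaries}

By Chen \cite{Ch}, a complete steady soliton has $R\ge0$, and $R>0$ unless it is Ricci-flat. Put $\Delta_f=\Delta+\langle\nabla f,\nabla\cdot\rangle$. From (\ref{soliton}) and the evolution equations of curvature,
\begin{align}\label{identities}
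\Delta f=R>0,\quad\Delta_ff=1,\quad\Delta_fR=-2|\Ric|^2,\quad\Delta_f|\Rm|\ge-c_n|\Rm|^2,
\end{align}
the last one at points where $\Rm\ne0$. In particular, $f$ has no local maximum.

\subsection{Caps and level sets}

A \emph{cap} is a compact domain $\Omega\subset M$ with smooth connected boundary, on which $f$ is a constant $s(\Omega)$ and $\nabla f\ne0$. Then $f<s(\Omega)$ in the interior of $\Omega$. Thus a curve starting in $\Omega$ stays there as long as $f<s(\Omega)$ along it. Since $f$ is not known to be proper, we work inside a cap and write
$$\Omega[a,b]=\Omega\cap\{a\le f\le b\},\qquad\Sigma_s=\Omega[s,s].$$
The induced metric on a regular level $\Sigma_s$ is $\bar g_s$.

Let $X=\nabla f/|\nabla f|^2$. If $\Sigma_b$ is regular and the flow of $-X$ starting on $\Sigma_b$ exists up to time $b-a$, then it sweeps out all of $\Omega[a,b]$. Indeed, the swept set is open and closed in $\Omega[a,b]$, and a maximum point of $f$ on the rest would be a local maximum in $M$. In this case $\Omega[a,b]\cong\Sigma_b\times[a,b]$, and
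\begin{align}\label{slab}
g=|\nabla f|^{-2}ds^2+\bar g_s,\qquad\partial_s\bar g_s=2|\nabla f|^{-2}\Ric|_{T\Sigma_s}.
\end{align}
This applies in particular when $\Omega[a,b]$ contains no critical point.

\subsection{Reduced distance on a steady Ricci soliton}

In order to include rescaled solitons, we allow $R+|\nabla f|^2=\Lambda^2$ with any $\Lambda\ge0$ in this subsection. As in \cite{BCMZ,ZZ3}, set
\begin{align}\label{lambda}
\mathcal L(\gamma)=\int_0^\tau\sqrt\xi\,\big(R+|\dot\gamma-\nabla f|^2\big)d\xi,\qquad
\lambda_x(y,\tau)=\frac1{2\sqrt\tau}\inf_\gamma\mathcal L(\gamma),
\end{align}
where $\gamma:[0,\tau]\to M$ runs from $x$ to $y$. Then $\ell(y,\tau)=\lambda_x(\phi_{-\tau}(y),\tau)$ is Perelman's reduced distance of $g(-\tau)$ based at $(x,0)$. The reduced volume is
$$V_x(\tau)=\int_M(4\pi\tau)^{-\frac n2}e^{-\lambda_x(y,\tau)}dv_g(y).$$
Both are invariant under parabolic rescaling.

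\begin{lem}\label{basic}
With $d=d(x,y)$, we have
\begin{align}\label{gauss}
\frac{d^2}{8\tau}-\frac{\Lambda^2\tau}3\le\lambda_x(y,\tau)\le\frac{d^2}{2\tau}+\frac{2\Lambda^2\tau}3,\qquad\Vol\,B(x,r)\le\omega_nr^ne^{2\Lambda r}.
\end{align}
If $\Lambda=1$, then every curve $\gamma:[0,\tau]\to M$ satisfies
\begin{align}\label{location}
|f(\gamma(\xi))-f(\gamma(0))-\xi|^2\le2\sqrt\tau\,\mathcal L(\gamma),\quad\forall~\xi\in[0,\tau].
\end{align}
\end{lem}

\begin{proof}
The quantity $R+|\dot\gamma-\nabla f|^2=|\dot\gamma|^2-2\langle\dot\gamma,\nabla f\rangle+\Lambda^2$ lies between $\frac12|\dot\gamma|^2-\Lambda^2$ and $2|\dot\gamma|^2+2\Lambda^2$. By the Cauchy-Schwarz inequality,
\begin{align}\label{length}
\mathcal L(\gamma)\ge\frac{{\rm Length}(\gamma)^2}{4\sqrt\tau}-\frac23\Lambda^2\tau^{\frac32}.
\end{align}
This gives the lower bound for $\lambda_x$. A minimal geodesic parametrized proportionally to $\sqrt\xi$ gives the upper bound. Along a unit speed minimal geodesic $\beta$ from $x$, the second variation formula and an integration by parts yield
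$$\Delta d\le\frac{n-1}d-\frac1{d^2}\int_0^dt^2(f\circ\beta)''dt\le\frac{n-1}d+2\Lambda,$$
which implies the volume bound. Finally, if $R+|\nabla f|^2=1$, then
$$\Big|\frac d{d\xi}f(\gamma)-1\Big|^2=|\langle\nabla f,\dot\gamma-\nabla f\rangle-R|^2\le R+|\dot\gamma-\nabla f|^2.$$
Integration and the Cauchy-Schwarz inequality give (\ref{location}).
\end{proof}

By (\ref{gauss}) and (\ref{length}), when $(y,\tau)$ ranges over a compact set, all almost minimizing curves lie in a compact set. Hence the variational theory of \cite[Section 7]{P} (see \cite{KL} and \cite[Chapters 6, 7]{MT} for details) involves only a compact part of space-time, and it applies without a global curvature bound. That is, minimizers exist, $\ell$ is locally Lipschitz, and
\begin{align}
2\partial_\tau\ell+|\nabla\ell|^2-R+\frac\ell\tau&=0,\label{HJ}\\
\partial_\tau\ell-\Delta\ell+|\nabla\ell|^2-R+\frac n{2\tau}&\ge0,\label{sub}\\
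2\Delta\ell-|\nabla\ell|^2+R+\frac{\ell-n}\tau&\le0.\label{lap}
\end{align}
Here (\ref{HJ}) holds almost everywhere and the inequalities hold in the sense of distributions. Also $(\partial_\tau+\Delta)(4\tau\ell)\le2n$ in the barrier sense. Since $\ell(\cdot,\tau)$ is proper, locally uniformly in $\tau$, the maximum principle gives
\begin{align}\label{center}
\min_M\lambda_x(\cdot,\tau)\le\frac n2.
\end{align}
By (\ref{gauss}), $V_x$ is finite and continuous. We shall also use Perelman's rigidity theorem \cite[Chapter 7]{MT}: on a complete Ricci flow with bounded curvature the reduced volume is at most $1$, and it equals $1$ at some $\tau>0$ only on Euclidean space.

\section{Location of the necks}

From now on, $(M,g,f)$ satisfies the assumptions of Theorem \ref{main}. In this section, $p_i$ and $r_i$ are as in (\ref{split}), and
$$s_i=f(p_i),\qquad F_i=r_i^{-1}(f-s_i).$$
We pass to subsequences without changing notation.

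\begin{lem}\label{neck}
We have $r_i\to\infty$, and $F_i\to z$ smoothly on compact sets, after a translation and a reflection of $z$.
\end{lem}

\begin{proof}
Suppose that $r_i$ is bounded along a subsequence. Then $f-s_i$ has bounded gradient for $r_i^{-2}g$, and its Hessian is the Ricci tensor. So it converges to a function $f_\infty$ with $\nabla^2f_\infty=\Ric$ on $N\times\RR$. On the totally geodesic slice $N\times\{0\}$ we get $\Delta_hf_\infty=R_h\ge0$. Thus $f_\infty$ is constant there and $h$ is Ricci-flat, a contradiction.

With respect to $r_i^{-2}g$, we now have $|\nabla F_i|^2=1-R_g\to1$, and $\nabla^2F_i=r_i^{-1}\Ric\to0$ with all derivatives. The limit of $F_i$ has a parallel unit gradient. It is constant on each slice since $N$ is compact.
\end{proof}

Thus for any fixed $D$ and $i\gg1$ there is a \emph{neck} around $p_i$, diffeomorphic to $N\times[-D,D]$, on which $F_i$ is the second projection and $|\Rm|\le Cr_i^{-2}$. Denote its slices by $S_i(z)$. With the metrics induced by $r_i^{-2}g$, they converge smoothly to $(N,h)$. Since $R>0$ on $M$, the necks leave every compact set.

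\begin{prop}\label{exhaust}
Fix $z\in\RR$. For $i\gg1$, $S_i(z)$ bounds a cap $\Omega_i(z)$. Each compact subset of $M$ lies in $\Omega_i(z)$ for $i\gg1$, and $s_i\to\infty$.
\end{prop}

\begin{proof}
By Munteanu-Wang \cite[Theorem 4.2]{MW1}, a complete steady gradient soliton which is not Ricci-flat has exactly one end. If the two-sided hypersurface $S_i(z)$ did not separate $M$, we could cut along it and glue two copies to get a connected double cover with two ends. This cover is again such a soliton, which is impossible. So $S_i(z)$ separates $M$, and exactly one side has compact closure $\Omega_i(z)$. The caps for two values of $z$ differ by a piece of the neck. As the necks leave every ball, it suffices to prove that $o\in\Omega_i(z)$ for one $z$ and all $i\gg1$. Then also $0=f(o)\le s(\Omega_i(-1))=s_i-r_i$, so that $s_i\to\infty$.

Case (A). Let $\Ric\ge0$ outside $B(o,D)$, and suppose $o\notin\Omega_i(0)$ along a subsequence. Let $\beta:[0,L_i]\to M$ be a shortest unit speed geodesic from $o$ to $S_i(0)$. It meets $S_i(0)$ orthogonally from outside, so $(f\circ\beta)'(L_i)=-|\nabla f|\to-1$. Since $f\circ\beta$ is convex on $[D,L_i]$, we get $(f\circ\beta)'(D)\to-1$. But $|\nabla f|^2=1-R$ is bounded away from $1$ on $\overline{B(o,D)}$.

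Case (B). A minimum point of $f$ on $\Omega_i(0)$ is interior, so it lies in a fixed ball $B(o,D)$. For $i\gg1$ this ball misses $S_i(0)$, and hence it is contained in $\Omega_i(0)$.

Case (C). Let $\lambda_o(p_i,r_i^2)\le A$, and let $\gamma$ be a minimizer from $o$ to $p_i$. Applying (\ref{location}) at $\xi$ and at $r_i^2$, we get
$$f(\gamma(\xi))\le r_i^2+2\sqrt A\,r_i\le s_i+4\sqrt A\,r_i.$$
So $\gamma$ misses the boundary of $\Omega_i(4\sqrt A+1)$. This cap contains $p_i$, and therefore it contains $o$.
\end{proof}

The caps provide cut-off functions for the monotonicity of the reduced volume. Let $u=(4\pi\tau)^{-n/2}e^{-\lambda_x}$. Inequality (\ref{sub}) says that
$$\mathfrak m=-\partial_\tau u+\Delta u-{\rm div}(u\nabla f)$$
is a nonnegative measure on $M\times(0,\infty)$.

\begin{lem}\label{monotone}
For any $x\in M$ and $0<\tau_1<\tau_2$,
$$0\le\mathfrak m(M\times(\tau_1,\tau_2))\le V_x(\tau_1)-V_x(\tau_2).$$
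\end{lem}

\begin{proof}
Take a smooth $\eta:\RR\to[0,1]$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Let $\chi_i=\eta(s_i-f)$ on $\Omega_i(0)$, and $\chi_i=0$ elsewhere. Then $\chi_i=1$ on any given compact set for $i\gg1$, and $|\Delta_f\chi_i|\le C$ by (\ref{identities}). For $0\le\psi\in C_c^\infty(\tau_1,\tau_2)$,
$$\int\chi_i\psi\,d\mathfrak m=\iint u\,(\chi_i\psi'+\psi\Delta_f\chi_i)\,dv\,d\tau.$$
Fatou's lemma and dominated convergence give $\int\psi\,d\mathfrak m\le\int\psi'V_x\,d\tau$. Now let $\psi$ increase to the characteristic function of $(\tau_1,\tau_2)$.
\end{proof}

\section{Curvature estimates inside a neck}

In this section, we extend a curvature bound from a neck towards smaller values of $f$, that is, forward in time. This is a statement of pseudolocality type. Pseudolocality for complete flows with unbounded curvature has recently been obtained by Huang-Peng \cite{HP}. For steady solitons we give a direct argument, which does not depend on it.

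\begin{defi}\label{controlled}
Let $K\ge1$. A regular level $s$ of a cap $\Omega$ is \emph{$K$-controlled at scale $r$} if $s+r\le s(\Omega)$,
$$|\Rm|\le Kr^{-2}\quad\text{on }\Omega[s,s+r],$$
and $K^{-1}h\le r^{-2}\Phi^*\bar g_s\le Kh$ for some diffeomorphism $\Phi:N\to\Sigma_s$.
\end{defi}

We begin with a version of the $\epsilon$-regularity theorem for the reduced volume (cf. \cite{Ni,Yo}).

\begin{lem}\label{regularity}
Let $x_i\in M$ and $D_i,\tau_i\to\infty$. If $V_y(\tau_i)\ge1-o(1)$ uniformly for $y\in B(x_i,D_i)$, then $|\Rm|(x_i)\to0$.
\end{lem}

\begin{proof}
Suppose that $|\Rm|(x_i)\ge\epsilon>0$ along a subsequence. Let $y_i$ maximize $|\Rm|(y)(D_i-d(x_i,y))^2$ on $B(x_i,D_i)$, and let $Q_i=|\Rm|(y_i)\ge\epsilon$. The soliton $Q_ig$ has $\Lambda^2=Q_i^{-1}\le\epsilon^{-1}$, and its curvature is at most $4$ on the ball of radius $\frac12\sqrt\epsilon D_i$ about $y_i$. By Lemma \ref{monotone}, its reduced volume at time $1$ is
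$$V_{y_i}(Q_i^{-1})\ge V_{y_i}(\tau_i)\ge1-o(1).$$
By (\ref{gauss}), the integrand of this reduced volume is uniformly bounded, and its integral outside $B_{Q_ig}(y_i,D)$ tends to $0$ as $D\to\infty$, uniformly in $i$. So a ball of fixed radius has volume bounded below.

By the injectivity radius estimate \cite{CGT} and Shi's estimates \cite{Shi}, a subsequence of $(M,Q_ig,f-f(y_i);y_i)$ converges smoothly to a complete steady soliton with $|\Rm|\le4$ and $|\Rm|(y_\infty)=1$. The reduced distances converge, because minimizers with bounded endpoints stay in a fixed ball by (\ref{length}) and have bounded $\int\sqrt\xi|\dot\gamma|^2$. By the uniform tail bound, the limit has $V_{y_\infty}(1)\ge1$. Hence it is flat, a contradiction.
\end{proof}

\begin{lem}\label{collar}
For any $K$ and $\epsilon>0$ there is $r_0$ such that, if a level $s$ of a cap $\Omega$ is $K$-controlled at scale $r\ge r_0$, then $|\Rm|\le\epsilon$ on $\Omega[s-r^{1/4},s]$.
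\end{lem}

\begin{proof}
Put $W=r^{1/4}$, $\tau_1=r^{3/4}$ and $\tau=r/2$. Below, $o(1)$ refers to $r\to\infty$ and is uniform in $\Omega$, $s$ and the points chosen. We claim that
\begin{align}\label{almost}
V_y(\tau)\ge1-o(1)\quad\text{whenever }d(y,\Sigma_s)\le3W.
\end{align}
Choose $q\in\Sigma_s$ with $d(y,q)\le3W$, and let $q'=\phi_{3W-\tau}(q)$. Since $R=O(r^{-2})$ on $\Omega[s,s+r]$, we have $f(q')=s+\tau-3W+o(1)$. By (\ref{slab}), $(\Omega[s,s+r],r^{-2}g)$ is uniformly bi-Lipschitz to $N\times[0,1]$. Thus the injectivity radius at $q'$ is at least $cr$ by \cite{CGT}. So for fixed $D$, the ball $B(q',D\sqrt\tau)$ with the metric $\tau^{-1}g$ converges to a Euclidean ball.

Let $x\in B(q',D\sqrt\tau)$, and let $\beta:[0,1]\to M$ be a minimal geodesic from $q'$ to $x$. For $0\le t\le\tau-\tau_1$ and large $r$, on $\phi_t(\beta)$ we have
$$s<s+\tau_1-3W-D\sqrt\tau-1\le f\le s+\tau+D\sqrt\tau<s+r.$$
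These curves therefore lie in $\Omega[s,s+r]$, where $|\nabla^2f|\le Cr^{-2}$. It follows that $|d\phi_t(\beta')|\le(1+o(1))d(q',x)$.

Define $\gamma$ on $[0,3W]$ to be a curve from $y$ to $q$ with speed at most $1$. On $[3W,\tau]$ set
$$\gamma(\xi)=\phi_{\tau-\xi}\big(\beta(\omega(\xi))\big),\qquad\omega(\xi)=\frac{(\sqrt\xi-\sqrt{\tau_1})_+}{\sqrt\tau-\sqrt{\tau_1}}.$$
On the first interval, $R+|\dot\gamma-\nabla f|^2\le4$. On the second, $R\le Cr^{-2}$ and $\dot\gamma-\nabla f=\omega'\,d\phi_{\tau-\xi}(\beta')$. Hence
\begin{align*}
\lambda_y(x,\tau)&\le\frac1{2\sqrt\tau}\Big(CW^{\frac32}+Cr^{-2}\tau^{\frac32}+\frac{(1+o(1))d(q',x)^2}{2(\sqrt\tau-\sqrt{\tau_1})}\Big)\\
&=\frac{d(q',x)^2}{4\tau}+o(1).
\end{align*}
Integrating over $B(q',D\sqrt\tau)$ and then letting $D\to\infty$, we obtain (\ref{almost}).

By Lemma \ref{regularity} with radii $W$, we have $|\Rm|=o(1)$ on the $2W$-neighborhood of $\Sigma_s$. There $|X|<2$. So the flow of $-X$ from $\Sigma_s$ stays in this neighborhood up to time $W$, and it sweeps out $\Omega[s-W,s]$.
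\end{proof}

The bound $\epsilon$ is much larger than $r^{-2}$. However, the drift in $\Delta_f$ makes its influence decay exponentially across the collar.

\begin{prop}\label{extension}
For any $K$ there are $\delta=\delta(n,K)\in(0,1)$ and $r_0$ with the following property. If a level $s$ of a cap $\Omega$ is $K$-controlled at scale $r\ge r_0$, then
\begin{align}
|\Rm|&\le2Kr^{-2}&&\text{on }\Omega[s-\delta r^2,s+r],\label{ext0}\\
|\nabla^j\Rm|&\le C(n,K,j)r^{-2-j}&&\text{on }\Omega[s-\tfrac34\delta r^2,s-\tfrac18\delta r^2].\label{extj}
\end{align}
Moreover, under the identification in (\ref{slab}),
\begin{align}\label{bilip}
e^{-C(n)Kt}\bar g_s\le\bar g_{s-r^2t}\le e^{C(n)Kt}\bar g_s,\quad\forall~t\in[0,\delta].
\end{align}
\end{prop}

\begin{proof}
Let $s'$ be the smallest number in $[s-\delta r^2,s]$ such that $|\Rm|\le2Kr^{-2}$ on $\Omega[s',s+r]$. For large $r$ we have $|\nabla f|^2\ge\frac12$ on this set, so (\ref{slab}) gives (\ref{bilip}) down to the level $s'$. If $\delta K$ is small, $s'$ is thus $2K$-controlled at scale $r$. Suppose that $s'>s-\delta r^2$. Since $\Omega$ is compact, there is $x\in\Sigma_{s'}$ with $|\Rm|(x)=2Kr^{-2}$.

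Let $W=r^{1/4}$, $A=4c_n$ and $\epsilon=(32c_n)^{-1}$, with $c_n$ from (\ref{identities}). By Lemma \ref{collar}, $|\Rm|\le\epsilon$ on $Z=\Omega[s'-W,s]$ when $r$ is large. On $Z$ define
$$\psi=\epsilon e^{-\frac12(f-s'+W)}\le\epsilon,\qquad w=|\Rm|-\psi.$$
By (\ref{identities}), $\Delta_f\psi\le-\frac14\psi$. Hence, where $w>0$,
$$\Delta_fw\ge-2c_nw^2-2c_n\psi^2+\tfrac14\psi\ge-2c_nw^2.$$
Note that $w(x)=2Kr^{-2}-\epsilon e^{-W/2}>\frac32Kr^{-2}$ for large $r$, while $w\le0$ on $\Sigma_{s'-W}$.

The function $H=w^{-1}-Af$ attains its minimum on $Z\cap\{w>0\}$. At an interior minimum point we would have $\nabla w=-Aw^2\nabla f$, and so
$$0\le\Delta_fH=-\frac{\Delta_fw}{w^2}+\frac{2|\nabla w|^2}{w^3}-A\le2c_n+2A^2\epsilon-A=-c_n.$$
Thus the minimum is attained on $\Sigma_s$, where $w\le Kr^{-2}$. If $\delta\le(4AK)^{-1}$, this gives
$$\frac1{w(x)}\ge\frac{r^2}K-A\delta r^2\ge\frac{3r^2}{4K},$$
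which contradicts $w(x)>\frac32Kr^{-2}$. This proves (\ref{ext0}) and (\ref{bilip}).

If $y$ lies in the set in (\ref{extj}), then $\phi_t(B(y,r/2))$ lies in the set in (\ref{ext0}) for all $t\in[-\delta r^2/8,0]$. Shi's local estimates for $g(t)$ give (\ref{extj}).
\end{proof}

\section{Construction of the shrinking Ricci soliton}

The results of this section will be applied to more than one sequence. So we consider any caps $\Omega_i\ni o$, numbers $s_i,r_i\to\infty$ and points $p_i\in\Sigma_{s_i}\subset\Omega_i$ such that
\begin{itemize}
\item[(i)] the level $s_i$ of $\Omega_i$ is $K$-controlled at scale $r_i$, for a fixed $K$;
\item[(ii)] $(\Sigma_{s_i},r_i^{-2}\bar g_{s_i})$ converges in the smooth Cheeger-Gromov sense to $(N,k)$, and $k$ is not Ricci-flat.
\end{itemize}
Let $\delta=\delta(n,K)$ and $g_i(t)=r_i^{-2}g(r_i^2t)$.

\begin{lem}\label{limitflow}
A subsequence of $(M,g_i(t);p_i)$, $t\in(0,\delta)$, converges smoothly to $(N'\times\RR,h_\infty(t)+dz^2)$, where $N'$ is closed and $h_\infty(t)$ has positive scalar curvature. For each $t$, $(N',h_\infty(t))$ is the smooth limit of $(\Sigma_{s_i-r_i^2t},r_i^{-2}\bar g_{s_i-r_i^2t})$. As $t\to0$, it converges to $(N,k)$ in the Gromov-Hausdorff sense.
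\end{lem}

\begin{proof}
Set
$$F_i(x,t)=r_i^{-1}\big(f(\phi_{r_i^2t}(x))-s_i+r_i^2t\big).$$
Then $F_i(p_i,0)=0$, and with respect to $g_i(t)$,
$$\partial_tF_i=r_i^{-1}R_{g_i},\qquad|\nabla F_i|^2=1-r_i^{-2}R_{g_i},\qquad\nabla^2F_i=r_i^{-1}\Ric_{g_i}.$$
For $t\in[0,\delta]$, the point $\phi_{r_i^2t}(p_i)$ lies in the set in (\ref{ext0}), so $F_i(p_i,t)\to0$. Consequently, for fixed $D$, for $t$ in a compact subinterval of $(0,\delta)$ and for $i\gg1$, the ball $B_g(\phi_{r_i^2t}(p_i),Dr_i)$ lies in that set too. Hence $|\Rm_{g_i(t)}|\le2K$ on $B_{g_i(t)}(p_i,D)$. The volume of $B_{g_i(t)}(p_i,1)$ is bounded below by (\ref{slab}) and (\ref{bilip}). Hamilton's compactness theorem (see \cite[Chapter 5]{MT}) gives a complete limit flow.

The functions $F_i$ converge to a function $z$, independent of $t$, with a parallel unit gradient. So the limit splits, with $N'=\{z=0\}$. In a large ball about $p_i$, the zero set of $F_i(\cdot,t)$ is $\phi_{r_i^2t}^{-1}(\Sigma_{s_i-r_i^2t})$. It has bounded diameter by (\ref{bilip}). Thus $N'$ is compact and is the smooth limit of these hypersurfaces. The last assertion follows from (ii) and (\ref{bilip}).

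We have $R_{h_\infty}\ge0$. If it vanished at some point, the strong maximum principle and the uniqueness of closed Ricci flows would make $h_\infty(t)$ a static Ricci-flat metric. It would be isometric to $k$, contrary to (ii).
\end{proof}

Next we compare the size of a neck with its height.

\begin{lem}\label{scale}
There is $C$ such that $\delta r_i^2\le s_i\le Cr_i^2$ for $i\gg1$.
\end{lem}

\begin{proof}
Since $R(o)>0$, the point $o\in\Omega_i$ is not in the set in (\ref{ext0}) for $i\gg1$. As $f(o)=0<s_i$, the first inequality follows. By (\ref{identities}),
$$\Delta_f\Big(\frac1R-\frac2nf\Big)=\frac{2|\Ric|^2}{R^2}+\frac{2|\nabla R|^2}{R^3}-\frac2n\ge0.$$
The maximum principle on $\Omega_i\cap\{f\le s\}$, with $s=s_i-\frac12\delta r_i^2$, gives $\max_{\Sigma_s}R^{-1}\ge\frac2ns$. On the other hand, $R\ge cr_i^{-2}$ on $\Sigma_s$ by Lemma \ref{limitflow}. This proves the second inequality.
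\end{proof}

We may now assume that $T_i=s_i/r_i^2\to T\in[\delta,\infty)$. The function
$$\ell_i(x,t)=\lambda_o\big(\phi_{r_i^2t}(x),s_i-r_i^2t\big)$$
is the reduced distance of $g_i(t)$ based at $(\phi_{-s_i}(o),T_i)$. Its backward time is $T_i-t$.

\begin{prop}\label{ellbound}
The functions $\ell_i$ are uniformly bounded and uniformly Lipschitz on each compact subset of $N'\times\RR\times(0,\delta)$.
\end{prop}

\begin{proof}
Fix $t'\in(0,\delta)$ and let $\tau=s_i-r_i^2t'$. By (\ref{center}), there is a curve $\gamma:[0,\tau]\to M$ starting at $o$ with $\mathcal L(\gamma)\le n\sqrt\tau$. By (\ref{location}) and Lemma \ref{scale},
$$|f(\gamma(\xi))-\xi|\le\sqrt{2n\tau}\le Cr_i.$$
For $i\gg1$ we get $f<s_i$ along $\gamma$. So $\gamma$ stays in $\Omega_i$, and it ends in $\Omega_i[\tau-Cr_i,\tau+Cr_i]$. This set contains $\phi_{r_i^2t'}(p_i)$ and has diameter $O(r_i)$. Hence there is $x_i$, at bounded $g_i(t')$-distance from $p_i$, with $\ell_i(x_i,t')\le n/2$.

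Given a compact set, choose $t'$ larger than all its times. A point $(x,t)$ of the set can be joined to $(x_i,t')$ with bounded speed, in a region of bounded curvature. Concatenation gives $0\le\ell_i(x,t)\le C$.

Let $\Gamma$ be a minimal $\mathcal L$-geodesic of $g_i$ ending at $(x,t)$. On $[t,t']$ the backward time is bounded away from zero, so $\int_t^{t'}|\dot\Gamma|^2\le C$. By Lemma \ref{limitflow}, this part of $\Gamma$ stays at bounded distance from $p_i$, where $\Ric$ and $\nabla R$ are bounded. Its speed is bounded at some time. The $\mathcal L$-geodesic equation gives $\big|\frac d{dt}|\dot\Gamma|^2\big|\le C(1+|\dot\Gamma|^2)$, so the speed at $(x,t)$ is bounded as well. This speed equals $|\nabla\ell_i|$ almost everywhere. The bound for $\partial_t\ell_i$ now follows from (\ref{HJ}).
\end{proof}

\begin{theo}\label{shrinker}
Under {\rm(i)} and {\rm(ii)}, a subsequence of $s_i/r_i^2$ converges to some $T\in(0,\infty)$. The metric $T^{-1}k$ is a normalized shrinker with positive scalar curvature, and $h_\infty(t)$ is isometric to $(1-t/T)k$.
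\end{theo}

\begin{proof}
We follow Perelman's argument \cite[11.2]{P}. By Proposition \ref{ellbound}, a subsequence of $\ell_i$ converges locally uniformly to a function $\ell_\infty$. Let $u_i=(4\pi(T_i-t))^{-n/2}e^{-\ell_i}$ and $0<t_1<t_2<\delta$. By Lemma \ref{monotone}, $(\partial_t+\Delta-R)u_i$ is a nonnegative measure whose mass on $M\times(t_1,t_2)$ is at most
$$V_o(s_i-r_i^2t_2)-V_o(s_i-r_i^2t_1).$$
This tends to $0$, since both arguments tend to infinity and $V_o$ is positive and nonincreasing. Thus, with $\tau=T-t$, the function $u_\infty=(4\pi\tau)^{-n/2}e^{-\ell_\infty}$ solves the conjugate heat equation. So $\ell_\infty$ is smooth, and it satisfies (\ref{sub}) with equality.

Let $w_i=\ell_i-\ell_\infty$, and let $\chi\ge0$ be a cut-off function. On its support we have $|w_i|\le\epsilon_i\to0$, $|\nabla w_i|\le C$ and, by (\ref{lap}), $\Delta w_i\le C$. Testing the last inequality with $\chi(\epsilon_i-w_i)$ gives $\iint\chi|\nabla w_i|^2\le C\epsilon_i$. Hence (\ref{HJ}) passes to the limit. The two equations for $\ell_\infty$ imply
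$$v=\big(\tau(2\Delta\ell_\infty-|\nabla\ell_\infty|^2+R)+\ell_\infty-n\big)u_\infty=0.$$
By \cite[Proposition 9.1]{P}, with $g_\infty=h_\infty+dz^2$,
$$0=(\partial_\tau-\Delta+R)v=-2\tau\Big|\Ric+\nabla^2\ell_\infty-\frac{g_\infty}{2\tau}\Big|^2u_\infty.$$
Restricting to the totally geodesic slice $N'\times\{0\}$, we see that $\tau^{-1}h_\infty(t)$ is a normalized shrinker. Moreover, $\partial_t(\tau^{-1}h_\infty)=L_{\nabla\ell_\infty}(\tau^{-1}h_\infty)$ on the slice, so these metrics are mutually isometric. Letting $t\to0$ in Lemma \ref{limitflow}, we find that they are isometric to $T^{-1}k$ as metric spaces, and hence as Riemannian manifolds.
\end{proof}

\section{Convergence of level sets}

We return to the sequence in (\ref{split}). By Section 2, it satisfies (i) and (ii) with $\Omega_i=\Omega_i(1)$ and $k=h$. So $h_*=T^{-1}h$ is a normalized shrinker. Since $s_i/r_i^2\to T$, we may replace $r_i$ by $\sqrt{s_i}$ and $h$ by $h_*$, both in (\ref{split}) and in Definition \ref{controlled}. Then $\Omega_i$ denotes the cap of height $s_i+\sqrt{s_i}$. It differs from the previous one by a piece of the neck, so these caps still exhaust $M$.

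\subsection{The \L ojasiewicz inequality}

Let $m=n-1$. Perelman's entropy of a metric $k$ on $N$ is
$$\mu(k)=\inf_\varphi\int_N(R_k+|\nabla\varphi|^2+\varphi-m)\,d\nu,\qquad d\nu=(4\pi)^{-\frac m2}e^{-\varphi}dv_k,$$
where the infimum is taken under the constraint $\nu(N)=1$. We use the following result, stated in our normalization.

\begin{theo}[Sun-Wang {\cite[Lemmas 2.2, 3.1]{SW}}]\label{SW}
There are an integer $l\ge3$, a $C^l$-neighborhood $\mathcal U$ of $h_*$ and constants $C>0$, $\alpha\in(\frac12,1)$ with the following properties. For $k\in\mathcal U$, the minimizer $\varphi_k$ is unique, depends analytically on $k$ and is bounded in $C^2$. The gradient of $\mu$ in $L^2(d\nu)$ is $-P(k)$, where
$$P(k)=\Ric(k)+\nabla^2\varphi_k-\tfrac12k,$$
and it vanishes exactly at the normalized shrinkers. Finally,
\begin{align}\label{Loj}
|\mu(k)-\mu(h_*)|^\alpha\le C\|P(k)\|_{L^2(d\nu)}.
\end{align}
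\end{theo}

Let $\mathcal B(\epsilon)=\{k:\|k-h_*\|_{C^l(h_*)}\le\epsilon\}$. Fix $\epsilon_0>0$ and $K\ge2$ such that $\mathcal B(\epsilon_0)\subset\mathcal U$ and every $k\in\mathcal B(\epsilon_0)$ satisfies
$$\tfrac12h_*\le k\le2h_*,\qquad R_k>0,\qquad|\Rm_k|\le\tfrac12K.$$
The $C^l$-norms defined by these metrics are uniformly equivalent. Let $\delta=\delta(n,K)$ and $\zeta=1-\delta/4$.

\subsection{The flow of level sets}

A regular level $s$ of a cap $\Omega$ is called \emph{$\epsilon$-close} if $s^{-1}\bar g_s$ is isometric to a metric in $\mathcal B(\epsilon)$. A level $s$ is called \emph{tame} if $s+\sqrt s\le s(\Omega)$ and
$$|\nabla^j\Rm|\le C(n,K,j)s^{-1-\frac j2}\quad\text{on }\Omega[s,s+\sqrt s],\quad\forall~j\ge0,$$
with the constants in (\ref{extj}). Large tame levels are regular. On an interval of regular levels, identified as in (\ref{slab}), we write $\sigma=\log s$ and $k_\sigma=s^{-1}\bar g_s$.

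\begin{lem}\label{tame}
There is $s_0>1$ such that the following holds in every cap.
\begin{itemize}
\item[(1)] If $s\ge s_0$ is $K$-controlled at scale $\sqrt s$, then all levels in $[\zeta^2s,\zeta s]$ are tame.
\item[(2)] If $s\ge s_0$ is tame and $\epsilon_0$-close, then it is $K$-controlled at scale $\sqrt s$.
\item[(3)] Tame levels $s\ge\zeta^2s_0$ are regular. On them, the curvature of $k_\sigma$ and each of its derivatives are uniformly bounded, and
\begin{align}\label{approx}
\partial_\sigma k_\sigma=2\Ric(k_\sigma)-k_\sigma+E,\qquad\|E\|_{C^j(k_\sigma)}\le C_je^{-\frac\sigma2}.
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from (\ref{extj}). Let $s$ be tame, and let $\mathbf n$ be the unit normal of $\Sigma_s$. The second fundamental form is $|\nabla f|^{-1}\Ric|_{T\Sigma_s}$. By the Ricci identity, $\Rm(\cdot,\cdot,\cdot,\nabla f)$ is an antisymmetrization of $\nabla\Ric$. Also $1-|\nabla f|^2=R$. Therefore, in the metric $s^{-1}g$, the second fundamental form, the tensor $\Rm(\cdot,\cdot,\cdot,\mathbf n)$ and the function $1-|\nabla f|_g^2$ are $O(s^{-1/2})$, together with all their tangential derivatives. Part (3) now follows from the Gauss equation and (\ref{slab}).

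If $s$ is also $\epsilon_0$-close, the same facts give $s|\Rm|\le\frac12K+O(s^{-1/2})$ on $\Sigma_s$. On $\Omega[s,s+\sqrt s]$, the evolution equation of $\Rm$ gives
$$|\nabla_{\nabla f}\Rm|\le|\Delta\Rm|+C|\Rm|^2\le Cs^{-2}.$$
Integrating along $X$, we obtain $s|\Rm|\le\frac12K+O(s^{-1/2})\le K$ on this set. This proves (2).
\end{proof}

On an interval of tame and $\epsilon_0$-close levels, the minimizer $\varphi_{k_\sigma}$ is well defined, and it is smooth by elliptic regularity. Pulling $k_\sigma$ back by the flow of $\nabla\varphi_{k_\sigma}$, we get isometric metrics $\tilde k_\sigma$ with
\begin{align}\label{modified}
\partial_\sigma\tilde k_\sigma=2P(\tilde k_\sigma)+\tilde E,\qquad\|\tilde E\|_{C^j(\tilde k_\sigma)}\le C_je^{-\frac\sigma2}.
\end{align}
The next lemma adapts the length estimate in \cite[Lemma 3.2]{SW} to the error $\tilde E$.

\begin{lem}\label{finite}
There are $A,c,\vartheta>0$ and constants $C_j$ with the following property. Suppose that all levels $e^\sigma\ge s_0$ with $\sigma\in[\sigma_1,\sigma_2]$ are tame and $\epsilon_0$-close. Then
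$$y(\sigma)=\mu(k_\sigma)-\mu(h_*)+Ae^{-\sigma}$$
is strictly decreasing, $y'\le-c|y|^{2\alpha}$, and
\begin{align}\label{finitelength}
\int_{\sigma_1}^{\sigma_2}\|\partial_\sigma\tilde k_\sigma\|_{C^j(\tilde k_\sigma)}d\sigma\le C_j\big(|y(\sigma_1)|^\vartheta+|y(\sigma_2)|^\vartheta\big).
\end{align}
\end{lem}

\begin{proof}
By (\ref{modified}), with norms in $L^2(d\nu)$,
$$\frac d{d\sigma}\mu=-2\|P\|^2-\langle P,\tilde E\rangle\le-\|P\|^2+C'e^{-\sigma}.$$
Take $A=C'+1$ and $G=(\|P\|^2+e^{-\sigma})^{1/2}$. Then $y'\le-G^2$. By (\ref{Loj}) and $\alpha>\frac12$, we have $|y|^\alpha\le CG$. This proves the first two assertions.

The minimizer satisfies $2\Delta\varphi-|\nabla\varphi|^2+R+\varphi-m=\mu$ and is bounded in $C^2$. By Lemma \ref{tame} (3) and elliptic estimates, each of its derivatives is uniformly bounded. So the same is true of $\partial_\sigma\tilde k_\sigma$, while $\|\partial_\sigma\tilde k_\sigma\|\le CG$. Fix $\beta\in(2-\alpha^{-1},1)$ and put $\vartheta=1-\alpha(2-\beta)\in(0,1)$. The interpolation and Sobolev inequalities give
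$$\|\partial_\sigma\tilde k_\sigma\|_{C^j(\tilde k_\sigma)}\le C_jG^\beta=C_j\frac{G^2}{G^{2-\beta}}\le-C_j'\,y'|y|^{\vartheta-1}$$
wherever $y\ne0$. Since $y$ vanishes at most once, integration yields (\ref{finitelength}).
\end{proof}

Now we fill the gaps between the necks. We move inward, since this is the direction in which Lemma \ref{tame} supplies estimates.

\begin{prop}\label{alllevels}
For every $\epsilon\in(0,\epsilon_0/2]$ there is $a(\epsilon)$ such that, for all large $i$ in a subsequence, all levels of $\Omega_i$ in $[a(\epsilon),\zeta s_i]$ are tame and $\epsilon$-close.
\end{prop}

\begin{proof}
Let $b_i=\zeta s_i$. By (\ref{split}), the level $s_i$ is $K$-controlled at scale $\sqrt{s_i}$ for $i\gg1$. So the levels in $[\zeta b_i,b_i]$ are tame. By Lemma \ref{limitflow} and Theorem \ref{shrinker}, with $T=1$ and $t=\delta/4$, we can identify $\Sigma_{b_i}$ with $N$ in such a way that $b_i^{-1}\bar g_{b_i}\to h_*$ smoothly. Let $\tilde k^i_\sigma$ be the family (\ref{modified}) in $\Omega_i$ which equals this metric at $\sigma=\log b_i$.

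Let $a_i$ be the infimum of all $a\in[s_0,b_i]$ such that the levels in $[a,b_i]$ are tame, and $\tilde k^i_\sigma$ is defined and lies in $\mathcal B(\epsilon)$ for $e^\sigma\in[a,b_i]$. By Lemma \ref{tame} (2) and (1), all levels in $(\zeta a_i,b_i]$ are tame. Since $\epsilon\le\epsilon_0/2$, (\ref{approx}) shows that the level $a_i$ and the levels slightly below it are $\epsilon_0$-close. Thus $\tilde k^i_\sigma$ extends smoothly a little beyond $\log a_i$. Consequently,
\begin{align}\label{exit}
\|\tilde k^i_{\log a_i}-h_*\|_{C^l(h_*)}=\epsilon\quad\text{if }a_i>s_0.
\end{align}

It remains to show that $a_i$ is bounded. Suppose that $a_i\to\infty$ along a subsequence. By Lemma \ref{tame} (2), the level $a_i$ of $\Omega_i$ is $K$-controlled at scale $\sqrt{a_i}$. By Lemma \ref{tame} (3), a subsequence of $(N,\tilde k^i_{\log a_i})$ converges in the smooth Cheeger-Gromov sense to some $(N,k')$. The metric $k'$ is isometric to one in $\mathcal B(\epsilon_0)$, so it is not Ricci-flat. Hence Theorem \ref{shrinker} applies to the levels $a_i$, with $T=1$, and $k'$ is a normalized shrinker. By (\ref{Loj}), $\mu(k')=\mu(h_*)$.

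It follows that the function $y$ of Lemma \ref{finite} tends to $0$ at both $\log a_i$ and $\log b_i$. Then (\ref{finitelength}) gives
$$\|\tilde k^i_{\log a_i}-\tilde k^i_{\log b_i}\|_{C^l(h_*)}\to0.$$
As $\tilde k^i_{\log b_i}\to h_*$, this contradicts (\ref{exit}).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

Part (1) was obtained at the beginning of Section 5.

Fix $s\ge a(\epsilon_0/2)$. For $i\gg1$, the set $f^{-1}(s)\cap\Omega_i$ is diffeomorphic to $N$ by Proposition \ref{alllevels}. Since the $\Omega_i$ exhaust $M$, $f^{-1}(s)$ is connected. It misses $\partial\Omega_i$, so it lies in $\Omega_i$. On the connected set $M\setminus\Omega_i$ we then have $f>s$. Hence $\{f\le s\}$ is compact, and $f$ is proper and bounded below. Proposition \ref{alllevels} now says that all large level sets $f^{-1}(s)$ are tame, and that $s^{-1}\bar g_s\to h_*$ in the Cheeger-Gromov sense as $s\to\infty$.

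Thus the family (\ref{modified}) is defined on some interval $[\sigma_1,\infty)$, and $y(\sigma)\to0$. By Lemma \ref{finite}, $0<y(\sigma)\le C\sigma^{-1/(2\alpha-1)}$. With $\theta=\vartheta/(2\alpha-1)$, we get
$$\int_\sigma^\infty\|\partial_{\sigma'}\tilde k_{\sigma'}\|_{C^j(\tilde k_{\sigma'})}d\sigma'\le C_j\sigma^{-\theta},\quad\forall~j\ge0.$$
By induction on $j$, the $C^j$-norms defined by the metrics $\tilde k_\sigma$ are uniformly equivalent, and $\tilde k_\sigma$ converges in each $C^j$ at the rate $\sigma^{-\theta}$. The limit is isometric to $h_*$. This proves (2).

Let $q_i\to\infty$ and $r_i^2=R(q_i)^{-1}$. Then $f(q_i)\to\infty$. By (\ref{rate}) and the Gauss equation, as in Lemma \ref{tame},
\begin{align}\label{Rlimit}
sR\circ\Phi_s\to R_{h_*}>0\quad\text{uniformly on }N.
\end{align}
So a subsequence of $f(q_i)/r_i^2$ converges to some $c>0$. We know that $|\Rm|\le C/f$ outside a compact set, and (\ref{rate}) controls all large levels. Therefore the proof of Lemma \ref{limitflow} applies to $(M,g_{q_i}(t);q_i)$ on the whole interval $(-\infty,c)$. The limit is $h'(t)+dz^2$, where $h'(t)$ is the limit of $r_i^{-2}\bar g_s$ at $s=f(q_i)-r_i^2t$. By (\ref{rate}), it is isometric to $(c-t)h_*$. This proves (3).\qed

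\subsection{Proof of Theorem \ref{decay}}

Since $|\nabla f|\le1$, we have $f\le\rho$. Since $|\nabla f|\to1$ at infinity and $f$ is proper, the integral curves of $-X$ show that $\rho\le(1+o(1))f$. Hence $f/\rho\to1$. The curvature estimates follow from tameness and (\ref{Rlimit}). By (\ref{rate}), the area of $f^{-1}(s)$ is $(1+o(1))\Vol(N,h_*)s^{(n-1)/2}$, and the coarea formula gives the volume asymptotics.

Suppose that $|\Rm|\le r^{-2}$ on $B(x,r)$. As $R\ge c(1+\rho)^{-1}$, we get $r^2\le C(1+\rho(x))$. By Theorem \ref{main} (3), the pointed manifolds $(M,(1+\rho(x))^{-1}g;x)$, $x\in M$, form a precompact family in the smooth Cheeger-Gromov topology. Hence $\Vol\,B(x,r)\ge\kappa r^n$ for a uniform $\kappa>0$.\qed

\subsection{Proof of Corollary \ref{round}}

Theorem \ref{main} applies in both cases. Compact shrinkers of dimension $2$ or $3$ are round by Hamilton \cite{Ha} and Ivey \cite{Iv}. So let $n\ge5$ and $\Rm\ge0$ outside a compact set. Then $h_*$ has nonnegative curvature operator. A compact shrinker has finite fundamental group, so the universal cover $\tilde N$ is compact. By the structure theorem for Ricci flows with $\Rm\ge0$ (see \cite[Theorem 7.34]{CLN}), $\tilde N$ is a product of factors with positive Ricci curvature, each of which is symmetric, or K\"ahler, or has positive curvature operator.

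In particular, $\Ric(h_*)>0$. By (\ref{rate}) and the proof of Lemma \ref{tame}, the second fundamental form $|\nabla f|^{-1}\Ric|_{T\Sigma_s}$ is positive definite for $s\gg1$. The Gauss equation then shows that $\Sigma_s$ has positive curvature operator (cf. \cite{DZ}). By B\"ohm-Wilking \cite{BW}, the normalized Ricci flow of such a metric converges to a round one. Thus $\tilde N$ is diffeomorphic to $S^{n-1}$. It follows that there is only one factor, and that it is not K\"ahler. A symmetric space diffeomorphic to a sphere is round, and so is a shrinker with positive curvature operator, again by \cite{BW}. Hence $h_*$ is round and $R_{h_*}=\frac{n-1}2$. The asymptotic statements follow from Theorems \ref{main} and \ref{decay}.

Finally, suppose that $\Rm\ge0$ on $M$. By Theorem \ref{decay}, $(M,g)$ is $\kappa$-noncollapsed and has linear curvature decay. Deng-Zhu \cite{DZ} proved that a steady gradient soliton with these three properties is rotationally symmetric. So it is the Bryant soliton.\qed

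\end{document}
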